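\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\title[Splitting in higher codimension]{Bottom of spectrum and splitting in higher codimension in Alexandrov geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

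\begin{abstract}
Li-Wang's splitting theorems, extended to singular spaces by Jiang and by Gigli-Marconi, concern the ends of a space with large bottom of spectrum. We prove a splitting theorem for every homological degree $k$ with $\frac{n+1}2\ls k\ls n-1$. If a non-compact $n$-dimensional Alexandrov space without boundary has curvature $\gs-1$ and $\lambda_0\gs(k-1)(n-k)$, then either every $k$-dimensional homology class is carried by arbitrarily collapsed regions, or the space is a twisted doubly warped product over a compact convex subset of dimension $k$. The constant and the lower bound on $k$ are sharp.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $(M,|\cdot\cdot|)$ is a non-compact $n$-dimensional Alexandrov space with curvature $\gs-1$ and $\partial M=\emptyset$, and $\vol=\mathcal H^n$. The bottom of its spectrum,
\[
\lambda_0(M)=\inf_{f\in \mathrm{Lip}_c(M)}\frac{\int_M|\nabla f|^2}{\int_Mf^2},
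\]
is at most $\frac{(n-1)^2}4$. For the case of equality, Jiang extended a theorem of Li-Wang \cite{LW1,LW2} as follows.

\begin{thm}[\cite{J}]\label{thm:J}
If $n\gs4$ and $\lambda_0(M)=\frac{(n-1)^2}4$, then $M$ has one end, unless $M=\R\times_{e^t}N$ with $N$ compact and non-negatively curved.
\end{thm}

The warped product theorem behind this result now holds for RCD spaces, by Connell et al.\ \cite{CDN}. Gigli-Marconi then treated ends of infinite volume on RCD spaces, including the three-dimensional case left open in \cite{J}. For Alexandrov spaces their theorem reads as follows.

\begin{thm}[\cite{GM}; \cite{LW1} for manifolds]\label{thm:GM}
If $n\gs3$ and $\lambda_0(M)\gs n-2$, then $M$ has only one end of infinite volume, unless $M=\R\times_{\cosh t}N$ with $N$ compact.
\end{thm}

Ends are detected by homology in degree $n-1$. Is there a splitting theorem in the other degrees? To state the answer we need analogues of the two warped products above. Homology is singular, with arbitrary (possibly local) coefficients. A set $Z\subset M$ \emph{carries} $\alpha\in H_k(M)$ if $\alpha$ comes from $H_k(Z)$.

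\begin{defn}
A class $\alpha$ is \emph{cuspidal} if it is carried by compact sets $Z$ with $\vol(B_1(Z))$ arbitrarily small.
\end{defn}

All classes of the warped product in Theorem \ref{thm:J} are cuspidal. If $\inf_x\vol(B_1(x))>0$, only the zero class is.

\begin{defn}
Let $N\subset M$ be a compact convex subset of dimension $k$, and let $r=|N\cdot|$. We call $M$ a \emph{hyperbolic tube over $N$} if the following hold.

(a) The nearest point projection $\pi:M\to N$ is well defined and is a deformation retraction.

(b) There is a compact $(n-k-1)$-dimensional Alexandrov space $F$ with curvature $\gs1$ and no boundary (two points if $k=n-1$) such that each regular point of $N$ has a neighborhood $U\subset N$ for which $\pi^{-1}(U)$, with its length metric, is $U\times\mathrm{Cone}(F)$ with
\begin{equation}\label{eq:model}
ds^2=dr^2+\cosh^2r\,ds_N^2+\sinh^2r\,ds_F^2 .
\end{equation}
\end{defn}

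\begin{thm}\label{thm:main}
Let $\frac{n+1}2\ls k\ls n-1$ and suppose $\lambda_0(M)\gs(k-1)(n-k)$. Then either

(1) every class in $H_k(M)$ is cuspidal; or

(2) $\lambda_0(M)=(k-1)(n-k)$ and $M$ is a hyperbolic tube over a compact convex subset of dimension $k$.
\end{thm}

No non-collapsing, finiteness or asymptotic condition is assumed. Under the spectral hypothesis of Theorem \ref{thm:J} we obtain

\begin{cor}\label{cor:max}
Suppose $n\gs3$ and $\lambda_0(M)=\frac{(n-1)^2}4$. Then every class of degree $k$, $\frac{n+1}2\ls k\ls n-1$, is cuspidal, unless $n$ is odd, $k=\frac{n+1}2$ and $M$ is a hyperbolic tube over a subset of this dimension.
\end{cor}

\begin{remark}[Sharpness]
Let $N^k$ be any closed manifold with $\sec\gs-1$ and let $F$ be the unit sphere. Then \eqref{eq:model} is a non-collapsed metric on $N\times\R^{n-k}$ with $\sec\gs-1$ and $H_k(M;\mathbb Z_2)\ne0$. For $G=\cosh^{-\sigma}r$,
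\[
\Delta G=-\big(\sigma(n-1-\sigma)+\sigma(\sigma+1-k)\cosh^{-2}r\big)G .
\]
Taking $\sigma=k-1$ shows that (2) occurs for every $k$ in the theorem. Taking $\sigma=\frac{n-1}2$ shows that $\lambda_0=\frac{(n-1)^2}4$ when $k\ls\frac{n+1}2$, so the theorem fails for $k<\frac{n+1}2$.

A Ricci bound is not enough. For $n\gs6$, the Riemannian anti-de Sitter Schwarzschild metrics on $\R^2\times S^{n-2}$ have $Ric=-(n-1)$ and, by \cite{Lee}, maximal $\lambda_0$, but they violate the conclusion of Corollary \ref{cor:max}.
\end{remark}

\begin{remark}
If $M$ is a manifold, then $N$ in (2) is a closed totally geodesic submanifold, and $M$ is a flat vector bundle over $N$ with the metric \eqref{eq:model}. In general the product structure can fail over singular points of $N$, as finite quotients of the examples show. We do not classify the fibres over those points.
\end{remark}

For $k=n-1$ the constant and the model are those of Theorem \ref{thm:GM}. In lower degrees, the closest earlier work we know concerns non-positive curvature. Following Besson-Courtois-Gallot \cite{BCG}, Kapovich \cite{K} bounded the homological dimension of a Kleinian group relative to its cusps by its critical exponent plus one, with rigidity for geometrically finite groups; see also Connell-McReynolds-Wang \cite{CMW}. From these papers we take the idea of shrinking the volume of a cycle and then applying the Federer-Fleming deformation.

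As in \cite{J}, the splitting is deduced from an equation for the Laplacian of a distance-type function.

\begin{thm}\label{thm:general}
Let $2\ls k\ls n-1$, let $N\subset M$ be compact and non-empty, and let $r=|N\cdot|$. If $\phi=\cosh^{1-k}r$ satisfies
\begin{equation}\label{eq:eigen}
\SL_\phi=-(k-1)(n-k)\,\phi\cdot\vol\quad\text{on }M,
\end{equation}
then $N$ is convex and $k$-dimensional, and $M$ is a hyperbolic tube over $N$.
\end{thm}

Let us describe how $N$ is found. If a manifold with $\sec\gs-1$ contains a closed minimal submanifold $N^k$, the Heintze-Karcher comparison \cite{HK} makes $\phi$ a subsolution of \eqref{eq:eigen}. We have no such comparison on singular spaces, and minimizing cycles may escape to infinity. Instead we evolve the function $\cosh^{1-k}|Z\cdot|$ of a cycle $Z$ by a discretized fast diffusion equation. We show that, up to a small error, the solution still lies above the function of a homologous cycle. This plays the role of the avoidance principle for mean curvature flow in higher codimension \cite{AS}. The sectional curvature enters through a Gaussian comparison inequality of Sudakov-Fernique type, which holds at singular points as well. The long time behavior of the equation then gives the two alternatives.

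Section 2 collects background. Theorem \ref{thm:general} is proved in section 3. Section 4 estimates $k$-dimensional volume along gradient flows, and section 5 proves Theorem \ref{thm:main}.

\section{Preliminaries}
\subsection{Semiconcave functions and gradient flows}
Our references are \cite{BGP,Pet2}. Geodesics are shortest paths, and $\log_yx=|yx|\uparrow_y^x\in T_y$ for any choice of geodesic. The hinge comparison reads
\begin{equation}\label{eq:hinge}
\cosh|xz|\ls\cosh|yx|\cosh|yz|-\sinh|yx|\sinh|yz|\,\la\uparrow_y^x,\uparrow_y^z\ra .
\end{equation}
Thus for closed $A$ the function $f=\cosh|A\cdot|$ satisfies $f''\ls f$ along geodesics. The functions
\[
c_y=\log\cosh|y\cdot|
\]
are $1$-Lipschitz and $1$-concave. By \eqref{eq:hinge}, almost everywhere
\begin{equation}\label{eq:grad}
\la\nabla c_y,\nabla c_{y'}\ra\ls1-e^{-c_y-c_{y'}}\cosh|yy'|,\quad\text{with equality if }y=y'.
\end{equation}

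For a semiconcave $h$, the gradient $\nabla_yh$ is the maximum point of $d_yh(w)-|w|^2/2$, and $d_yh\ls\la\nabla_yh,\cdot\ra$. The gradient flow $\Phi_t$ is locally Lipschitz. Two gradient curves $x(t),y(t)$ satisfy, for a.e.\ $t$ and any geodesic joining them,
\begin{equation}\label{eq:two}
\tfrac12\tfrac d{dt}|xy|^2\ls-\la\nabla_xh,\log_xy\ra-\la\nabla_yh,\log_yx\ra .
\end{equation}
By Perelman \cite{Per2}, at a.e.\ $z$ we have $T_z=\R^n$ and
\[
h(x)=h(z)+d_zh(\log_zx)+\tfrac12\Hess h(\log_zx)+o(|zx|^2)
\]
for a quadratic form $\Hess h$. We identify quadratic forms with symmetric operators, and write $I$ for $|\cdot|^2$.

\begin{lem}\label{lem:ae}
On an open set, let $h$ be semiconcave, $u$ locally Lipschitz and $b$ continuous. If $\Hess h+2\,du\,dh\ls bI$ a.e., then $(e^{2u}h')'\ls be^{2u}$ along every geodesic in this set.
\end{lem}
\begin{proof}
We argue as in \cite[section 3]{J}. By the segment inequality \cite{CC}, the geodesic between almost any two points meets the exceptional set in length zero. The inequality holds on such geodesics because the singular part of $h''$ is non-positive. An interior subsegment of an arbitrary geodesic is the only geodesic between its endpoints, so it is a limit of these.
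\end{proof}

\subsection{The Laplacian and the heat flow}
We write $\SL_h(\zeta)=-\int\la\nabla h,\nabla\zeta\ra$, and $\Delta h$ for its density when there is one. We refer to \cite{ZZ} for the chain rule, the Harnack inequality, and the Lipschitz regularity of functions with bounded Laplacian. For semiconcave $h$, $\SL_h$ is a measure whose singular part is non-positive and whose absolutely continuous part is $\tr\Hess h\cdot\vol$. Hence $\SL_{\cosh|A\cdot|}\ls n\cosh|A\cdot|\,\vol$. With $\lambda_{[\sigma]}:=\sigma(n-1-\sigma)$, the function $G=\cosh^{-\sigma}|y\cdot|$, $\sigma>0$, therefore satisfies
\begin{equation}\label{eq:lap}
\SL_G\gs-\big(\lambda_{[\sigma]}+\sigma(\sigma+1)e^{-2c_y}\big)G\cdot\vol .
\end{equation}

The heat semigroup $\mathsf P_t$ is conservative, and its kernel and the gradient of its kernel have Gaussian bounds \cite{JLZ}. Let $H_\theta$, $0\ls\theta\ls t$, be uniformly bounded and uniformly Lipschitz functions, $C^1$ in $\theta$ for the sup norm. Suppose $\SL_{H_\theta}\gs(b_\theta-\partial_\theta H_\theta)\vol$ with $b_\theta$ bounded. Testing with the kernel gives, at every point $z$,
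\begin{equation}\label{eq:heat}
\mathsf P_tH_t(z)\gs H_0(z)+\int_0^t\mathsf P_\theta b_\theta(z)\,d\theta .
\end{equation}

We denote by $\Gamma$ and $\Gamma'$ standard Gaussian vectors in $\R^k$ and $\R^n$. The Sudakov-Fernique inequality, in the form proved in \cite{Ch}, is the following. If $(a_i,m_i,D_i)\in\R^k\times\R^n\times\R$ satisfy $|m_i-m_j|\gs|a_i-a_j|$, then
\begin{equation}\label{eq:SF}
\E\sup_i\big(\la m_i,\Gamma'\ra-D_i\big)\gs\E\sup_i\big(\la a_i,\Gamma\ra-D_i\big).
\end{equation}
It passes from finite to arbitrary families by separability.

\subsection{Lipschitz maps and cycles}
A Lipschitz map $f$ from $\R^k$ to an Alexandrov space has a metric differential at a.e.\ point $a$ \cite{Ki}:
\[
|f(a+b)f(a+b')|=\sqrt{g_f(b-b')}+o(|b|+|b'|).
\]
The seminorm $\sqrt{g_f}$ satisfies the four point comparison for curvature $\gs0$, so $g_f$ is a quadratic form. Its rank is at most the dimension of the target. With $J_f=\sqrt{\det g_f}$ we have $\mathcal H^k(f(A))\ls\int_AJ_f$. Using the charts of \cite{OS}, $g_f$ is also defined a.e.\ for Lipschitz maps on open subsets of $M$.

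If an open set carries $\alpha\in H_k(M)$, then $\alpha$ is the image of a class under a Lipschitz map from a finite $k$-dimensional simplicial complex into that set. This follows from the local Lipschitz contractibility of $M$ \cite[Theorem 1.2, Corollary 1.3]{MY}. We say that such a map \emph{represents} $\alpha$.

\begin{lem}\label{lem:FF}
For $K\subset M$ compact and $\eps>0$ there is $\mu_0>0$ with the following property. If $f:X\to K$ represents $\alpha$, $A$ is closed and $\mathcal H^k(f(X)\setminus A)<\mu_0$, then a compact subset of $B_\eps(A)$ carries $\alpha$.
\end{lem}
\begin{proof}
Since $M$ is an ANR, the nerve $Y$ of a fine cover of $K$ comes with a Lipschitz map $p:K\to Y$ and a continuous map $q:Y\to M$ with two properties: $qp$ is homotopic and $\eps/3$-close to the inclusion, and $q$ maps simplices to sets of diameter $<\eps/3$. Let $Y_A$ be the union of the closed simplices meeting $p(A\cap K)$.

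In the simplices of dimension $>k$ not in $Y_A$, project $pf$ radially to the boundary, starting from the top dimension. For suitable centers this multiplies the $k$-volume outside $Y_A$ by at most a constant depending only on $Y$ \cite{FF}. If $\mu_0$ is small, the resulting map misses an interior point of every $k$-simplex not in $Y_A$. So $pf$ is homotopic to a map into $Y_A\cup Y^{(k-1)}$. Since $H_k(Y_A\cup Y^{(k-1)},Y_A)=0$, the set $q(Y_A)$ carries $\alpha$.
\end{proof}

\section{The general splitting theorem}
In this section $p=n-k-1$, $u=\log\cosh r$ and $\rho=\cosh^{-2}r$. By the chain rule, \eqref{eq:eigen} gives
\begin{equation}\label{eq:Du}
\Delta u=n-k+(k-1)\tanh^2r\ \text{ on }M,\qquad \Delta r=\frac{\mathsf J'(r)}{\mathsf J(r)}\ \text{ on }M\setminus N,
\end{equation}
where $\mathsf J=\cosh^k\sinh^p$. A \emph{normal ray} is a ray $\xi$ with $r(\xi(t))=t$ for all $t\gs0$. The first lemma does not need compactness. Its proof adapts Step 1 of \cite[section 3]{J}.

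\begin{lem}\label{lem:ray}
Suppose \eqref{eq:eigen} holds for a non-empty closed set $N$. Then $\vol(N)=0$ and each point outside $N$ lies on a unique normal ray. The function $-r$ is semiconcave, and $\pi$ is a locally Lipschitz deformation retraction. There is a measure $\nu$ on the space of normal rays with $\vol=\mathsf J(r)\,dr\,d\nu$.
\end{lem}
\begin{proof}
At a density point of $N$ we would have $\Hess u=0$, so $\vol(N)=0$ by \eqref{eq:Du}. Let $\Phi_t$ be the gradient flow of $r$ on $M\setminus N$. For $\zeta\in\mathrm{Lip}_c(\{r>t_0\})$ and $t<t_0$, the function $\zeta\circ\Phi_t$ lies in $\mathrm{Lip}_c(M\setminus N)$. By \eqref{eq:Du}, for a.e.\ such $t$,
\[
\frac d{dt}\int\frac{\zeta\circ\Phi_t}{\mathsf J(r)}=\int\frac{\la\nabla(\zeta\circ\Phi_t),\nabla r\ra}{\mathsf J(r)}=0 .
\]
So $(\Phi_t)_*(\vol/\mathsf J)=\vol/\mathsf J$ on $\{r>t\}$. Hence for a.e.\ $x$ we have $|\nabla r|=1$ at $\Phi_t(x)$ for a.e.\ $t<r(x)$, and so $r(\Phi_tx)=r(x)+t$ for $t\ls r(x)$. By continuity and iteration this holds for all $x\notin N$ and all $t$.

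Any shortest path from $N$ to $x$ thus extends to a normal ray. Geodesics do not branch, so the path and the ray are unique. The formula for $\vol$ follows from the invariance of $\vol/\mathsf J$. On $B_R(N)$ the function $R-r$ is the distance to $\{r=R\}$. It is therefore semiconcave, and $\pi$ is its gradient flow at time $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\mu$ be the image of $\nu$ under $\xi\mapsto\xi(0)$. Write $\nu=\int\nu_y\,d\mu(y)$, with probability measures $\nu_y$. There are six steps.

\medskip
\textit{Step 1, the tangent cone of $N$ is $\R^k$ at $\mu$-a.e.\ point.}

For $y\in N$ the set $\pi^{-1}(B_\delta(y))\cap B_\delta(N)$ lies between $B_{\delta/2}(y)$ and $B_{2\delta}(y)$, and its volume is $\mu(B_\delta(y))\int_0^\delta\mathsf J$. So $\mu(B_\delta(y))$ is comparable to $\delta^k$, uniformly in $y\in N$ and $\delta\ls1$.

Since $-r$ is semiconcave, $d_yr$ exists and is convex. The blow-ups of $N$ at $y$ therefore converge to the convex cone $N_y=\{d_yr=0\}$, which has dimension $k$, and $d_yr=|N_y\cdot|$. For a doubling measure, at a.e.\ point, moving the base point of a tangent space produces another tangent space \cite{LD}. So $N_y$ is homogeneous for $\mu$-a.e.\ $y$. It has a regular point and is a cone, hence it is $\R^k$.

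\medskip
\textit{Step 2, for $\mu$-a.e.\ $y$, all $q\in N$ and all $t>0$,}
\begin{equation}\label{eq:mean}
\int\cosh|q\,\xi(t)|\,d\nu_y(\xi)\ls\cosh t\,\cosh|qy| .
\end{equation}

Let $h=\cosh|q\cdot|$ and let $\zeta\gs0$ be Lipschitz on $N$. Testing $\SL_h\ls nh\cdot\vol$ with $(\zeta\circ\pi)(1-r/\delta)_+$ gives
\[
\frac1\delta\int_{B_\delta(N)}(\zeta\circ\pi)\la\nabla h,\nabla r\ra\ls C\delta^{p+1}.
\]
Divide by $\delta^p$ and let $\delta\to0$. We get $\int\zeta(\xi(0))\,(h\circ\xi)'(0^+)\,d\nu\ls0$. On the other hand $h(\xi(t))\ls h(\xi(0))\cosh t+(h\circ\xi)'(0^+)\sinh t$. This proves \eqref{eq:mean} for a countable dense set of $(q,t)$, and then for all of them.

\medskip
\textit{Step 3, at a.e.\ point there is an orthogonal projection $P$ of rank $k$ with}
\begin{equation}\label{eq:hess}
\Hess\cosh r=\cosh r\,(I-\rho P),\qquad P\nabla r=0 .
\end{equation}

Define $P$ by the first equation. Then $P\gs0$, $P\nabla r=0$, and $\tr P=k$ by \eqref{eq:Du}. Fix $y$ as in Steps 1 and 2, and $t>0$ such that these properties hold at $z=\xi(t)$ for $\nu_y$-a.e.\ $\xi$. By Fubini's theorem it suffices to treat these points.

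By Step 1 there are Borel maps $f_\delta:\R^k\to N$ with $f_\delta(0)=y$ and $|yf_\delta(a)|\ls\delta(|a|+1)$, such that $|f_\delta(a)f_\delta(a')|/\delta\to|a-a'|$ locally uniformly. Put $n_q=-\sinh|zq|\uparrow_z^q\in T_z=\R^n$ and
\[
D_\delta(a)=\frac1{\delta^2}\Big(\frac{\cosh|zf_\delta(a)|}{\cosh t}-1\Big)\gs0,\qquad m_\delta(a)=\frac{n_y-n_{f_\delta(a)}}\delta .
\]
By \eqref{eq:mean} and Fatou's lemma, $\int\liminf_{\delta\to0}\E D_\delta(\Gamma)\,d\nu_y\ls k/2$. So it is enough to prove, for fixed $z$, that $\liminf\E D_\delta(\Gamma)\gs k/2$, with equality only if $P$ is a projection.

Take a sequence $\delta\to0$ realizing the lower limit, along which the graphs of $(m_\delta,D_\delta)$ converge, in the sense of Kuratowski, to a closed set $\G\subset\R^k\times\R^n\times[0,\infty)$. It contains $0$. By \eqref{eq:hinge},
\[
|n_q-n_{q'}|^2\gs(\cosh|zq|-\cosh|zq'|)^2+2(\cosh|qq'|-1)\gs|qq'|^2 .
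\]
Hence $|m-m'|\gs|a-a'|$ for any two points of $\G$.

Next take $x$ with $\log_zx=\delta w\cosh t$. Expand the left side of $\cosh r(x)\ls\cosh|xf_\delta(a)|$ to second order, and bound the right side by \eqref{eq:hinge} at $z$. For bounded $a$, $w$ and $D_\delta(a)$ this gives
\[
\la m_\delta(a),w\ra-\tfrac12\la Pw,w\ra\ls D_\delta(a)+o(1).
\]
The available $w$ become dense as $\delta\to0$. So $m_\delta(a)$ is bounded whenever $D_\delta(a)$ is, and
\begin{equation}\label{eq:leg}
\la m,w\ra-D\ls\tfrac12\la Pw,w\ra\quad\text{for }(a,m,D)\in\G,\ w\in\R^n .
\end{equation}
Let $\beta(a)=\min\{D:(a,m,D)\in\G\}\in[0,\infty]$. It is lower semicontinuous, and $\E\beta(\Gamma)\ls\lim\E D_\delta(\Gamma)$ by Fatou's lemma. Let $\G_0\subset\G$ be the set where $D=\beta(a)$, and let $\beta^*$ be the Legendre transform of $\beta$. By \eqref{eq:leg} and \eqref{eq:SF},
\begin{equation}\label{eq:chain}
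\frac k2=\frac12\E\la P\Gamma',\Gamma'\ra\gs\E\sup_{\G_0}\big(\la m,\Gamma'\ra-D\big)\gs\E\beta^*(\Gamma)\gs\E\big(|\Gamma|^2-\beta(\Gamma)\big).
\end{equation}
Thus $\E\beta(\Gamma)\gs k/2$.

Suppose that equality holds. The last inequality in \eqref{eq:chain} then gives $a\in\partial\beta^*(a)$ for a.e.\ $a$. Since $\beta^*(0)=0$, we get $\beta^*=|\cdot|^2/2$. So $\beta\gs|\cdot|^2/2$, with equality a.e., and hence everywhere by semicontinuity. Therefore $D=|a|^2/2\ls|m|^2/2$ on $\G_0$.

Let $w$ be a unit eigenvector of $P$ with eigenvalue $\vartheta>0$. By equality in the first inequality of \eqref{eq:chain}, there are points of $\G_0$ with $\la m,w\ra-D\to\vartheta/2$. By \eqref{eq:leg}, $m\to\vartheta w$ and $D\to\vartheta/2$ along them. So $\vartheta\ls\vartheta^2$, that is, $\vartheta\gs1$. Finally, by \eqref{eq:leg}, $\G_0$ gives a non-contracting map from the unit ball of $\R^k$ to a bounded subset of the range of $P$. Hence $\operatorname{rank}P\gs k$. As $\tr P=k$, $P$ is a projection.

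\medskip
\textit{Step 4, $N$ is convex, and}
\begin{equation}\label{eq:pyth}
\cosh|qx|=\cosh r(x)\,\cosh|q\,\pi x|\quad\textit{for all }q\in N,\ x\in M .
\end{equation}

Since $P\ls I-dr^2$, \eqref{eq:hess} gives $\Hess\sinh r\gs\sinh r\cdot I$. By Lemma \ref{lem:ae}, $(\sinh r)''\gs\sinh r$ along every geodesic. So $N$ is convex, and it is an Alexandrov space of dimension $k$.

Move $x$ along its normal ray and keep $x'$ fixed; write $r,r'$ for their distances to $N$. The inequality just proved and the first variation formula give
\[
\cosh r\,\partial_r\cosh|xx'|\gs\sinh r\cosh|xx'|-\sinh r'.
\]
Integrating, $\cosh|xx'|\gs\cosh r\cosh|\pi x\,x'|-\sinh r\sinh r'$. Applying this also to the pair $x',\pi x$, we get
\begin{equation}\label{eq:short}
\cosh|xx'|\gs\cosh r\cosh r'\cosh|\pi x\,\pi x'|-\sinh r\sinh r'.
\end{equation}
For $x'=q$, comparison with \eqref{eq:mean} proves \eqref{eq:pyth} a.e., hence everywhere.

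Inequality \eqref{eq:short} says that $(r,\pi):M\to W:=[0,\infty)\times_{\cosh}N$ is $1$-Lipschitz. By \eqref{eq:pyth}, it takes geodesics ending on $N$ to geodesics. Also, \eqref{eq:pyth} with $q=\pi z$, \eqref{eq:hinge} and \eqref{eq:hess} give $\cosh|\pi z\,\pi x|\ls1+\frac\rho2|P\log_zx|^2+o(|zx|^2)$. So $g_\pi\ls\rho P$ a.e.

\medskip
\textit{Step 5, retractions onto the fibres.}

Fix a regular point $y_0$ of $N$. Take a sufficiently fine strainer $(q_i,q_{i+k})_{i=1}^k$ of $N$ at $y_0$, and a small ball $U_0\subset N$ around $y_0$. Put $d_i=|q_i\,\pi(\cdot)|$ on $\pi^{-1}(U_0)$. By \eqref{eq:pyth}, $\log\cosh d_i=c_{q_i}-u$, so $d_i$ is semiconcave.

Since $\nabla d_i\perp\nabla r$, \eqref{eq:grad} says that the vectors $e_i=\cosh r\,\nabla d_i$ at $z$ have unit length, and that $\la e_i,e_j\ra\ls\cos\tilde\angle q_i(\pi z)q_j$. So $e_1,\dots,e_k$ are almost orthonormal and $e_{i+k}$ is close to $-e_i$. As $g_\pi(e_i)\gs\rho$ and $g_\pi\ls\rho P$, the $e_i$ span the range of $P$, and a.e.
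\begin{equation}\label{eq:gpi}
g_\pi=\rho P,\qquad\sum_{i=1}^{2k}(d\,d_i)^2\gs\rho P .
\end{equation}

Write $\mathcal Dh=\Hess h+2\,du\,dh$. By \eqref{eq:hess},
\begin{equation}\label{eq:prod}
\Hess(h\cosh r)=\cosh r\,\big(hI+\mathcal Dh-h\rho P\big).
\end{equation}
For $h=\cosh d_i$, \eqref{eq:pyth} then gives $\mathcal Dh\ls h\rho P$. Hence $\mathcal Dd_i\ls\coth d_i\cdot\rho P$.

We now follow Perelman's construction of concave functions \cite{Per1}. For $y\in U_0$ set
\[
b_i=(d_i-d_i(y))-\Lambda(d_i-d_i(y))^2,\qquad h_y=\min_ib_i+\sum_ib_i .
\]
Choose $\Lambda$ large and then shrink $U_0$. By \eqref{eq:gpi}, $h_y$ is semiconcave, $|h_y|\ls1$, and $\mathcal Dh_y\ls-2\rho P$ a.e. Strainer coordinates are almost isometric on $U_0$, and $d_i+d_{i+k}$ has a small Lipschitz constant there \cite{BGP}. Therefore
\begin{equation}\label{eq:hy}
-C|y\,\pi x|\ls h_y(x)\ls-c|y\,\pi x| .
\end{equation}
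By Lemma \ref{lem:ae} and \eqref{eq:prod}, along geodesics in $\pi^{-1}(U_0)$,
\begin{equation}\label{eq:conc}
(\cosh^2r\cdot h_y')'\ls0,\qquad\big((1-h_y)\cosh r\big)''\gs(1-h_y)\cosh r .
\end{equation}

Let $z\notin N$. The normal ray through $z$ splits $T_z=\R\times T'$. The function $d_zh_y$ is concave, Lipschitz and zero on the first factor, so it depends only on the $T'$ component. Hence $\nabla_zh_y\in T'$, and the gradient flow of $h_y$ preserves $r$.

Suppose that $\pi z\ne y$, and that both points are close to $y_0$. Let $w$ be the $T'$ component of $\uparrow_z^y$. By Step 4, the geodesic $zy$ projects to a geodesic from $\pi z$ to $y$, traversed with initial speed $|w|/\cosh r>0$. On $N$ the function $h_y$ is concave, so \eqref{eq:hy} gives $d_zh_y(w)\gs c|w|/\cosh r$. Thus $c\ls\cosh r\,|\nabla_zh_y|\ls C$.

Run the gradient curve from $z$ with its speed multiplied by the constant $\cosh^2r(z)$. It reaches $\pi^{-1}(y)$ within time $C|y\,\pi z|$ and stops there, at a point $R_y(z)$. Its projection stays in $B_{C|y\,\pi z|}(y)$, and
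\begin{equation}\label{eq:move}
|z\,R_y(z)|\ls C\cosh r(z)\,|y\,\pi z| .
\end{equation}
By first variation, the distance $\ell$ between two nearby such curves has derivative at most $[\cosh^2r\cdot h_y']_0^\ell$. This is $\ls0$ by \eqref{eq:conc}. So $R_y$ is locally $1$-Lipschitz and preserves $r$. In particular it takes normal rays to normal rays. Fix a ball $U$ around $y_0$, much smaller than $U_0$, so that all the maps below are defined.

\medskip
\textit{Step 6, the product structure.}

Let $y\in U$ be a regular point of $N$. Then $T_y=\R^k\times\mathrm{Cone}(F_y)$, where $F_y$ has dimension $p$, curvature $\gs1$ and no boundary. By Step 1, $F_y$ is the set of directions with $d_yr=1$. By the first variation formula for the distance to $\{r=1\}$, these are exactly the directions of the normal rays at $y$.

Let $\xi,\xi'\in F_y$ make a small angle $b$. Take a geodesic from $\xi(t)$ to $\xi'(t')$, of length $\ell$, whose projection to $N$ has length $a$. Unrolling its image in $W$, and using \eqref{eq:hinge},
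\[
\cosh t\cosh t'\cosh a-\sinh t\sinh t'\ls\cosh\ell\ls\cosh t\cosh t'-\sinh t\sinh t'\cos b .
\]
So $a\ls b$, and the geodesic stays in $\pi^{-1}(U_0)$. By \eqref{eq:hy} and \eqref{eq:conc}, $h_y=0$ and $(\cosh r)''=\cosh r$ along it. By first variation, the comparison angle $\tilde\angle\xi(t)y\xi'(t')$ is then independent of $t$ and $t'$, so it equals $b$. Hence $\pi^{-1}(y)\setminus\{y\}$ is $(0,\infty)\times F_y$, and its metric is locally $dr^2+\sinh^2r\,ds^2_{F_y}$.

For regular $y,y'\in U$, the map $R_y$ therefore induces a $1$-Lipschitz map $F_{y'}\to F_y$. The composition $R_yR_{y'}$ on $F_y$ is homotopic to the identity, through $R_y$ composed with the flow of $h_{y'}$. It is surjective, because $F_y$ has a fundamental class mod $2$ \cite{GP}, or consists of two points. A surjective $1$-Lipschitz self-map of a compact metric space is an isometry. So all the maps $F_{y'}\to F_y$ are isometries. The regular set of $N$ is connected \cite{Pet1}, so $F=F_y$ does not depend on $y$.

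Let $R=R_{y_0}$ and consider
\[
\Theta=(\pi,R):\pi^{-1}(U)\setminus N\to U\times(0,\infty)\times F .
\]
Over regular points of $N$ it is bijective, with a locally Lipschitz inverse by \eqref{eq:move}. These fibres have full measure, since $\mu$ is comparable to $\mathcal H^k$. By density, $\Theta$ is a locally bi-Lipschitz homeomorphism.

At a.e.\ $z$ we have $g_R\ls I$. If $x\to z$ in a direction of $\ker P$, then $x$ is $o(|zx|)$-close to the fibre through $z$, by \eqref{eq:gpi} and \eqref{eq:move}. On that fibre $R$ is a local isometry, so $g_R=I$ on $\ker P$. Since $g_R$ has rank at most $n-k$, we get $g_R=I-P$. With \eqref{eq:gpi},
\[
\cosh^2r\cdot g_\pi+g_R=I\quad\text{a.e.}
\]
By the segment inequality, on $M$ and on the product, both $\Theta$ and $\Theta^{-1}$ are length non-increasing for the metric \eqref{eq:model}. Finally, extend $\Theta$ by the identity on $U$. At a.e.\ time at which a Lipschitz curve lies in $N$, its speed is that of its projection, so lengths are still preserved.
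\end{proof}

If $M$ is a manifold, then $\phi$ and hence $r^2$ are smooth. So $\pi(x)=\exp_x(-\frac12\nabla r^2)$ is a smooth retraction, and $N$ is a smooth closed submanifold.

\section{Gaussian comparison and volume along gradient flows}
Let $\sigma>0$. Call $v>0$ \emph{admissible} if it is locally Lipschitz, $\Delta v$ is continuous, and $v(z)e^{\sigma|oz|}\to\infty$ as $z\to\infty$, for some $o\in M$. Its \emph{transform} is
\begin{equation}\label{eq:psi}
\psi(y)=\inf_z\big(c_z(y)+\sigma^{-1}\log v(z)\big).
\end{equation}
It is $1$-Lipschitz and $1$-concave, and $\psi\gs b$ on a set $Z$ if and only if $v\gs e^{\sigma b}\cosh^{-\sigma}|Z\cdot|$. The infimum is attained. For a minimum point $z$, which we call a \emph{contact point} for $y$, put
\[
\kappa(y,z)=\sigma+1+\frac{\cosh^2|yz|}\sigma\Big(\frac{\Delta v}v(z)+\lambda_{[\sigma]}\Big)
\]
and
\[
D(x)=(c_z-\psi)(x)-(c_z-\psi)(y)\gs0 .
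\]
The next lemma adapts to the heat flow of $M$ the smooth maximum proof of \eqref{eq:SF} in \cite{Ch}. Neither $y$ nor $z$ is assumed regular.

\begin{lem}\label{lem:gauss}
We have $\kappa=\kappa(y,z)\gs0$. Let $f:\R^k\to M$ be Lipschitz with $f(0)=y$. Suppose that, at $0$, $f$ has metric differential $g$ and $\psi\circ f$ has differential $\omega$. Then, with $B=g-\omega^2\gs0$ and $x=f(\delta\Gamma)$,
\[
\liminf_{\delta\to0}\delta^{-2}\,\E\big[e^{-|yx|}D(x)\big]\gs\tr B^{1/2}-\frac\kappa2 .
\]
\end{lem}
\begin{proof}
Take a fixed number of points $a_0=0,a_1,\dots,a_l$ in a fixed ball of $\R^k$; they may depend on $\delta$. Put $y_i=f(\delta a_i)$, $c_i=c_{y_i}$ and $\psi_i=\psi(y_i)$. We first prove
\begin{equation}\label{eq:max}
\limsup_{\delta\to0}\E\max_i\big(\la\Gamma,B^{1/2}a_i\ra-\delta^{-2}D(y_i)\big)\ls\frac\kappa2 .
\end{equation}
Fix $L>1$ and set $\rho=\cosh^{-2}|yz|$, $t=\delta^2/(2\rho)$, $\beta=L/\delta^2$ and $w_i=\sigma\delta\sqrt\rho\,B^{1/2}a_i$. For $(x,\eta)\in M\times\R^k$ define
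\[
\varphi_i=\sigma\psi_i-\sigma c_i(x)+\la\eta,w_i\ra,\qquad H=\Big(\sum_ie^{\beta\varphi_i}\Big)^{1/\beta},\qquad p_i=\frac{e^{\beta\varphi_i}}{H^\beta}.
\]
By the chain rule and \eqref{eq:lap}, $\SL_H\gs(\Delta_\eta H+H\Xi)\vol$, where
\begin{align*}
\Xi={}&-\sum_ip_i\big(\lambda_{[\sigma]}+\sigma(\sigma+1)e^{-2c_i}+|w_i|^2\big)\\
&+\frac{\beta-1}2\sum_{i,j}p_ip_j\big(\sigma^2|\nabla c_i-\nabla c_j|^2-|w_i-w_j|^2\big).
\end{align*}
We compare the two terms in the last sum. By \eqref{eq:grad},
\begin{align*}
|\nabla c_i-\nabla c_j|^2&\gs2e^{-c_i-c_j}\big(\cosh|y_iy_j|-\cosh(c_i-c_j)\big)\\
&\gs e^{-c_i-c_j}\big(|y_iy_j|^2-(c_i-c_j)^2\big),
\end{align*}
while
\[
|w_i-w_j|^2=\sigma^2\rho\big(|y_iy_j|^2-(\psi_i-\psi_j)^2\big)+o(\delta^2).
\]
Since $p_ip_j\ls e^{-\beta|\varphi_i-\varphi_j|}$, we have $\beta p_ip_j|\varphi_i-\varphi_j|\ls1$. Both $c_i-c_j$ and $\psi_i-\psi_j$ are $O(\delta)$, so
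\[
\beta p_ip_j\big|(c_i-c_j)^2-(\psi_i-\psi_j)^2\big|\ls C\delta(1+\beta\delta|\eta|)=C(\delta+L|\eta|).
\]
Also $e^{-c_i-c_j}=\rho+O(\delta+\min\{1,|zx|\})$. With $b=\lambda_{[\sigma]}+\sigma(\sigma+1)\rho$, we obtain
\[
\Xi\gs-b-o(1)-C_L\big(\min\{1,|zx|\}+|\eta|\big).
\]

Apply \eqref{eq:heat} to $H_\theta=\E H(\cdot,\sqrt{2(t-\theta)}\,\Gamma)$. As $\delta\to0$, the measures involved concentrate at $(z,0)$, where $H\to v(z)$, and $H\ls Ce^{C\delta|\eta|}$ everywhere. Hence
\begin{equation}\label{eq:interp}
\mathsf P_t[H(\cdot,0)](z)\gs\E H(z,\sqrt{2t}\,\Gamma)-tb\,v(z)-o(t).
\end{equation}
On the right side, $\sqrt{2t}\,w_i=\sigma\delta^2B^{1/2}a_i$, and therefore
\[
H(z,\sqrt{2t}\,\Gamma)\gs v(z)\Big(1+\sigma\max_i\big(\delta^2\la\Gamma,B^{1/2}a_i\ra-D(y_i)\big)\Big).
\]
On the left side, $e^{\varphi_i(\cdot,0)}\ls\tilde v:=\min\{v+\cosh|B_1(z)\cdot|-1,\,C\}$ for a large constant $C$. The function $\tilde v$ is bounded and Lipschitz, equals $v$ near $z$, and has Laplacian bounded above. By \eqref{eq:heat}, the left side of \eqref{eq:interp} is at most $(l+1)^{1/\beta}(v(z)+t\Delta v(z)+o(t))$.

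Now $t(b+\Delta v(z)/v(z))=\sigma\delta^2\kappa/2$. This proves \eqref{eq:max} up to an error $\log(l+1)/(\sigma L)$, and we let $L\to\infty$.

Taking $f$ constant and $l=0$ gives $\kappa\gs0$. For the second claim, divide the ball of radius $R$ in $\R^k$ into small cells. Let $a_i$ minimize $D(f(\delta\cdot))$ on the closure of the $i$-th cell. In \eqref{eq:max}, bound the maximum from below by the term of the cell containing $\Gamma$, or by the term $i=0$ if $|\Gamma|>R$. Let the mesh tend to $0$, and then $R\to\infty$.
\end{proof}

\begin{prop}\label{prop:jac}
Let $\psi_1,\dots,\psi_l$ be transforms of admissible functions. Suppose that $\kappa_i(y,z)-k\ls\theta_i(y)$ at all their contact points, with $\theta_i$ continuous. Put
\[
h=-\frac1{2l}\sum_ie^{-2\psi_i},\qquad\theta=\frac1l\sum_ie^{-2\psi_i}\theta_i,
\]
and let $\Phi_t$ be the gradient flow of $h$. Then for every Lipschitz map $f:\R^k\to M$ with bounded image and every $T>0$,
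\[
J_{\Phi_T\circ f}\ls J_f\,\exp\int_0^T\theta(\Phi_t\circ f)\,dt\quad\text{a.e.}
\]
\end{prop}
\begin{proof}
The function $h$ is semiconcave and $|\nabla h|\ls-2h$, so the flow exists for all time. Define
\[
E(y,x)=h(x)-h(y)-\inf\la\nabla_yh,\log_yx\ra,
\]
where the infimum is over all geodesics $yx$. It is universally measurable, being a supremum of a Borel function over midpoints.

\medskip
\textit{Step 1, the gradient dominates an average of linear functions.}

To a geodesic from $y$ to a contact point $z$ for $\psi_i$, associate the concave function $\ell_i=-\tanh|yz|\la\uparrow_y^z,\cdot\ra$ on $T_y$. By the first variation formula, $d_yh$ is the minimum of the compact family of functions $\ell=\frac1l\sum e^{-2\psi_i(y)}\ell_i$.

For probability measures $\mathfrak m$ on this family, $\int\ell(w)\,d\mathfrak m-|w|^2/2$ is affine and continuous in $\mathfrak m$, and concave in $w\in T_y$. By Ky Fan's minimax theorem \cite{Fan}, for some $\mathfrak m$ its supremum in $w$ equals $\sup_w(d_yh(w)-|w|^2/2)$. As $\int\ell\,d\mathfrak m\gs d_yh$, this supremum is attained at $\nabla_yh$. So $\nabla_yh$ is also the gradient of $\int\ell\,d\mathfrak m$ at the vertex, and
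\begin{equation}\label{eq:support}
\la\nabla_yh,\cdot\ra\gs\int\ell\,d\mathfrak m .
\end{equation}

\medskip
\textit{Step 2, a pointwise estimate.}

Suppose that $f$ and all the $\psi_i\circ f$ are differentiable at $0$ as in Lemma \ref{lem:gauss}, and that $|g-I|\ls1/3$ in the Hilbert-Schmidt norm. We claim that, with $y=f(0)$,
\begin{equation}\label{eq:point}
\limsup_{\delta\to0}2\delta^{-2}\,\E E(y,f(\delta\Gamma))\ls\theta(y)+6|h(y)|\,|g-I|^2 .
\end{equation}
Fix $i$ and $\ell_i$. Put $d=|yx|$, $w=\log_yx$ and $\varsigma=\psi_i(x)-\psi_i(y)$. By \eqref{eq:hinge}, $e^{\varsigma+D(x)}\ls\cosh d+\frac{\sinh d}d\ell_i(w)$. Since $|\varsigma|\ls d$ and $0\ls D\ls2d$, it follows that
\[
\frac{1-e^{-2\varsigma}}2-\ell_i(w)\ls\frac{d^2-\varsigma^2}2-\varsigma^2-e^{-d}D(x)+Cd^3 .
\]
The right side does not depend on the choice of $w$. Put $x=f(\delta\Gamma)$, take expectations and multiply by $2\delta^{-2}$. By Lemma \ref{lem:gauss}, the upper limit is at most
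\[
\tr B-2|\omega|^2-2\tr B^{1/2}+\kappa_i=\kappa_i-k+|B^{1/2}-I|^2-2|\omega|^2 .
\]
Here $|B^{1/2}-I|\ls|g-I|+|\omega|^2$ and $|\omega|^2\ls4/3$, so this is at most $\theta_i(y)+3|g-I|^2$. Multiply by $e^{-2\psi_i(y)}/l$, sum over $i$ and integrate against $\mathfrak m$. Then \eqref{eq:support} and Fatou's lemma give \eqref{eq:point}.

\medskip
\textit{Step 3, integration along the flow.}

Let $f_t=\Phi_t\circ f$ and $g_t=g_{f_t}$. On a large ball containing all the points and geodesics involved, $h$ is $\Lambda$-concave for some $\Lambda$. So $e^{-2\Lambda t}g_t$ is non-increasing in $t$, $E(y,x)\ls\Lambda|yx|^2/2$, and $|E(y,x)|\ls C|yx|$. By \eqref{eq:two},
\[
\tfrac12\partial_t|f_t(a)f_t(a')|^2\ls E(f_t(a),f_t(a'))+E(f_t(a'),f_t(a)).
\]
Put $a'=a+\delta\Gamma$, take expectations, and integrate over $a$ in a cube $Q$ and over $t\in[t_1,t_2]$. After a change of variables, the second term becomes the integral over $a\in\R^k$ of $\E[1_Q(a+\delta\Gamma)E(f_t(a),f_t(a+\delta\Gamma))]$. Divide by $\delta^2$. Fatou's lemma gives
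\[
\frac12\int_Q(\tr g_{t_2}-\tr g_{t_1})\ls\int_{t_1}^{t_2}\!\!\int_Q\limsup_{\delta\to0}2\delta^{-2}\,\E E(f_t(a),f_t(a+\delta\Gamma)).
\]
By \eqref{eq:point}, $\frac12\tr\partial_tg_t\ls\theta\circ f_t+C|g_t-I|^2$ at a.e.\ $(t,a)$ where $|g_t-I|\ls1/3$.

Apply this to $f\circ A$ for all invertible rational matrices $A$, and let $A\to g_t^{-1/2}$ at a given point. We get $\partial_t\log J_{f_t}\ls\theta\circ f_t$ a.e.\ where $J_{f_t}>0$. Since $e^{-k\Lambda t}J_{f_t}$ is non-increasing in $t$, this inequality can be integrated.
\end{proof}

\section{Splitting with respect to bottom of spectrum and homology}
From now on $\frac{n+1}2\ls k\ls n-1$, $s=k-1$, and $\lambda:=\lambda_{[s]}\ls\lambda_0(M)$. We fix a class $\alpha\in H_k(M)$ which is not cuspidal. For $\eps\in(0,1)$ put
\[
\sigma=s+\eps,\qquad m=1+\frac2\sigma,\qquad\lambda'=\lambda_{[s+\eps/2]},\qquad Q(v)=\int|\nabla v|^2-\lambda'v^2 .
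\]
Since $s\gs\frac{n-1}2$, we have $\lambda_{[\sigma]}<\lambda'<\lambda$. In particular $Q$ is coercive on $W^{1,2}(M)$.

Given a compact set $Z$ carrying $\alpha$ and a step $\tau>0$, we solve
\begin{equation}\label{eq:scheme}
v_0=\cosh^{-\sigma}|Z\cdot|,\qquad v_j^m-v_{j-1}^m=m\tau(\Delta v_j+\lambda'v_j).
\end{equation}
Precisely, $v_j\gs0$ is the minimizer in $W^{1,2}\cap L^{m+1}$ of the convex functional
\[
\frac{m\tau}2Q(v)+\int\Big(\frac{|v|^{m+1}}{m+1}-v_{j-1}^mv\Big).
\]

\begin{prop}\label{prop:avoid}
There is $T_0=T_0(n,k)>0$ with the following property. For any $Z$ and $\eps$ as above, there are an integer $j_*$ and a compact set $Z'$ carrying $\alpha$ such that, for $\tau=T_0/j_*$,
\[
v_{j_*}\gs e^{-3\sigma\eps}\cosh^{-\sigma}|Z'\cdot| .
\]
\end{prop}
\begin{proof}
\textit{Step 1, barriers.}

Choose $c>0$ with $(2c)^{2/k}\ls1/10$, and $R$ with $\cosh^{-s}R\ls c$. Let $K=\overline{B_{R+2}(Z)}$ and
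\[
\zeta=\min\{1,\ \cosh|(M\setminus K)\cdot|-1\}.
\]
Then $\SL_\zeta\ls2n\cdot\vol$ and $v_0\ls\zeta+c$. Let $C_1=(2n+2\lambda)/c^2$ and $T_0\ls c/C_1$. For $j\tau\ls T_0$, the functions $\bar v_j=\zeta+c+C_1j\tau$ form a supersolution of \eqref{eq:scheme}. Testing with $(v_j-\bar v_j)_+$ and using $Q\gs0$, we get $v_j\ls\bar v_j$ by induction. So $v_j\ls2$ on $M$, and $v_j\ls2c$ outside $K$. It follows that, for $j\gs1$, $v_j$ is locally Lipschitz and $\Delta v_j$ is continuous. By the Harnack inequality $v_j>0$.

Let $\sigma'=s+3\eps/4$ and $b=\eta\cosh^{-\sigma'}|o\cdot|\in W^{1,2}$. Since $\lambda_{[\sigma']}<\lambda'$, \eqref{eq:lap} gives $m\tau(\SL_b+\lambda'b\,\vol)\gs b^m\vol$ outside a fixed ball, for all small $\eta>0$. Take $\eta$ so small that also $b\ls v_j$ on that ball. Testing with $(b-v_j)_+$ gives $v_j\gs b$. As $\sigma'<\sigma$, $v_j$ is admissible for $j\gs1$.

\medskip
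\textit{Step 2, the transforms.}

Define $\psi_j$ from $v_j$ by \eqref{eq:psi}, also for $j=0$, and let $A_j=e^{2\psi_j}\ls v_j^{2/\sigma}$. Then $\psi_0\gs-|Z\cdot|$. The $A_j$ are bounded by $4$ and uniformly Lipschitz, and $A_j\ls1/10$ outside $K$.

Let $z$ be a contact point for $\psi_j$ at $y$, and put $\varsigma=\psi_{j-1}(y)-\psi_j(y)$. Then $v_j(z)^{2/\sigma}\cosh^2|yz|=A_j(y)$ and $v_{j-1}(z)\gs e^{\sigma\varsigma}v_j(z)$. By \eqref{eq:scheme},
\[
\kappa_j(y,z)\ls\sigma+1+\frac{A_j(y)}\tau\cdot\frac{1-e^{(\sigma+2)\varsigma}}{\sigma+2}.
\]
The last fraction is at most $(1-e^{2\varsigma})/2$, which is at most $-\varsigma$. Since $\kappa_j\gs0$, we obtain, with $C_2=2(k+1)$,
\begin{equation}\label{eq:oneside}
A_j\gs A_{j-1}-C_2\tau,\qquad\kappa_j-k\ls\eps+A_j\frac{\psi_j-\psi_{j-1}}\tau .
\end{equation}
We fix $T_0=\min\{c/C_1,\,1/(18C_2)\}$.

By \eqref{eq:oneside}, $\sum_j|A_j-A_{j-1}|\ls5$ at every point. Applying this on a fine finite net of $K$, and using the uniform Lipschitz bound, we get
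\begin{equation}\label{eq:BV}
\tau\sum_{j\ls j_*}\max_K|A_j-A_{j-1}|\to0\quad\text{as }\tau\to0 .
\end{equation}

\medskip
\textit{Step 3, moving the cycle.}

Let $f:X\to B_{\eps/10}(Z)$ represent $\alpha$. We will choose a large number $a$, then a large integer $l$, and then a small $\tau$. Put
\[
h_j=-\frac1{2l}\sum_{i=j+1}^{j+l}\frac1{A_i},\qquad\Psi_j=\frac1l\sum_{i=j}^{j+l-1}\psi_i .
\]
Apply to $f$ the gradient flows of $h_0,\dots,h_{j_*-l}$ in succession, each for time $a\tau$. The resulting map $f'$ represents $\alpha$. Let $y_0,y_1,\dots,y'=y_{j_*-l+1}$ be the successive images of a point of $X$.

We claim that $-2h_j\ls3$ during the $j$-th flow. For small $\tau$, \eqref{eq:oneside} gives $-2h_0(y_0)\ls2$. The flow of $h_j$ does not increase $-2h_j$. At a point where $-2h_j\ls3$, the number $A^*=\max_{j<i\ls j+l}A_i$ is at least $1/3$. Hence, by \eqref{eq:oneside},
\[
2h_j-2h_{j+1}\ls\frac1l\Big(\frac1{A^*-C_2l\tau}-\frac1{A^*}\Big)\ls18C_2\tau
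\]
at that point. The claim follows by induction. In particular all trajectories stay in $K$ and have speed at most $3$.

The function $\Psi_{j+1}-\Psi_j=(\psi_{j+l}-\psi_j)/l$ is $(2/l)$-Lipschitz. By Proposition \ref{prop:jac} and \eqref{eq:oneside}, the $j$-th flow increases the logarithm of the Jacobian by at most
\begin{equation}\label{eq:step}
3\eps a\tau+a(\Psi_{j+1}-\Psi_j)(y_j)+6a^2\tau/l .
\end{equation}

To sum these terms, let $\varsigma_i=\psi_i(y_{j+1})-\psi_i(y_j)$, so that $|\varsigma_i|\ls3a\tau$. Since $h_j(y_{j+1})\gs h_j(y_j)$ and $-e^{-2\psi}$ is concave in $\psi$, we have $\sum_{i=j+1}^{j+l}\varsigma_i/A_i(y_j)\gs0$. Multiplying by $A^*(y_j)/l$, we get
\[
\Psi_{j+1}(y_{j+1})\gs\Psi_{j+1}(y_j)-9a\tau\,o_j,\qquad o_j=\sum_{i=j+2}^{j+l}\max_K|A_i-A_{i-1}| .
\]
So the sum of \eqref{eq:step} over $j$ is at most
\[
a\big(\Psi_{j_*-l+1}(y')-\Psi_0(y_0)+3\eps T_0\big)+\frac{6a^2T_0}l+9a^2\tau\sum_jo_j .
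\]
Take $l\gs12a^2T_0$ and let $\tau\to0$. The last term tends to $0$ by \eqref{eq:BV}. By \eqref{eq:oneside} and the claim, $\Psi_0(y_0)\gs-\eps/10-o(1)$ and $\Psi_{j_*-l+1}(y')\ls\psi_{j_*}(y')+o(1)$, uniformly on $X$. Hence for small $\tau$,
\[
J_{f'}\ls J_f\exp\big(a(\psi_{j_*}\circ f'+\eps)+1\big)\quad\text{a.e.}
\]

The part of $f'(X)$ outside $\{\psi_{j_*}\gs-2\eps\}$ therefore has $\mathcal H^k$-measure at most $e^{1-a\eps}\int_XJ_f$. The set $K$ does not depend on $a$, $l$ or $\tau$. So for large $a$, Lemma \ref{lem:FF} gives a compact set $Z'$ carrying $\alpha$ on which $\psi_{j_*}\gs-3\eps$. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a closed set $Z$ put
\[
w_Z=\cosh^{-s}|Z\cdot|,\qquad q=\frac{2k}{k-1},\qquad\V(Z)=\int w_Z^q=\int\cosh^{-2k}|Z\cdot| .
\]
The Bishop-Gromov inequality, applied to a net in $Z$, gives $\vol(B_R(Z))\ls Ce^{(n-1)R}\vol(B_1(Z))$. Since $2k>n-1$, it follows that $\V(Z)$ is comparable to $\vol(B_1(Z))$, and that
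\begin{equation}\label{eq:tail}
\int\cosh^{-2k-2\eps}|Z\cdot|\gs(1-C\eps)\V(Z)
\end{equation}
with $C=C(n,k)$. Let $\V_0$ be the infimum of $\V$ over the compact sets carrying $\alpha$. As $\alpha$ is not cuspidal, $\V_0>0$.

Since $\lambda\ls\lambda_0(M)$ and $M$ is non-compact, exhaustion and the Harnack inequality give $\phi>0$ with $\Delta\phi=-\lambda\phi$. For $V\in W^{1,2}$,
\begin{equation}\label{eq:ground}
\int\phi^2|\nabla(V/\phi)|^2\ls\int|\nabla V|^2-\lambda V^2\ls Q(V).
\end{equation}

\medskip
\textit{Step 1, running the scheme for a long time.}

Fix a compact set $Z$ carrying $\alpha$. Apply Proposition \ref{prop:avoid} $\lfloor\eps^{-1/2}\rfloor$ times, each time starting from the set last produced. Multiply the functions of round $i=0,1,\dots$ by $e^{-3\sigma\eps i}$. They still solve the recursion in \eqref{eq:scheme}, with the step multiplied by $e^{-6\eps i}$. Each round now starts below the last function of the preceding one.

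Listing all these functions, and omitting the initial data of the later rounds, we obtain a finite sequence $v_j$ and steps $\tau_j$ with
\begin{equation}\label{eq:sub}
v_0=\cosh^{-\sigma}|Z\cdot|,\qquad-m\tau_j(\Delta+\lambda')v_j\ls v_{j-1}^m-v_j^m .
\end{equation}
The total time $T=\sum\tau_j$ tends to infinity as $\eps\to0$. Testing \eqref{eq:sub} with $v_j$ shows that $\int v_j^{m+1}$ is non-increasing. We have $\sigma(m+1)=2k+2\eps$, so \eqref{eq:tail}, applied to the last set produced, gives
\begin{equation}\label{eq:between}
(1-o(1))\V_0\ls\int v_j^{m+1}\ls\V(Z)\quad\text{for all }j .
\end{equation}

Let $U_j=\sum_{1\ls i\ls j}\tau_iv_i$. Then $-m(\Delta+\lambda')U_j\ls v_0^m-v_j^m$. Test this with $\tau_jv_j=U_j-U_{j-1}$. Since $Q\gs0$,
\[
\frac m2\big(Q(U_j)-Q(U_{j-1})\big)\ls\tau_j\int(v_0^mv_j-v_j^{m+1}).
\]
Sum over $j$. The average $V_\eps=T^{-1}\sum\tau_jv_j$ satisfies $\int V_\eps^{m+1}\ls\V(Z)$ and, by \eqref{eq:between},
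\begin{equation}\label{eq:avg}
\frac{mT}2Q(V_\eps)+(1-o(1))\V_0\ls\int v_0^mV_\eps\ls\V(Z).
\end{equation}

So $Q(V_\eps)\to0$. By \eqref{eq:ground} and the Poincar\'e inequality, a subsequence of $V_\eps$ converges in $L^2_{loc}$ and a.e.\ to $c\phi$, for a constant $c\gs0$. By H\"older's inequality, the middle integral in \eqref{eq:avg} has uniformly small tails. Therefore
\begin{equation}\label{eq:limit}
\int(c\phi)^q\ls\V(Z),\qquad\int w_Z^{q-1}c\phi\gs\V_0 .
\end{equation}
In particular $c>0$ and $\phi\in L^q$. Since $(\lambda_0(M)-\lambda)\int V_\eps^2\ls Q(V_\eps)\to0$, we also get $\lambda_0(M)=\lambda$.

\medskip
\textit{Step 2, the set $N$.}

Normalize $\|\phi\|_q=1$. Take compact sets $Z_i$ carrying $\alpha$ with $\V(Z_i)\to\V_0$. By \eqref{eq:limit},
\[
\int w_{Z_i}^{q-1}\phi\gs\V_0\,\V(Z_i)^{-1/q}.
\]
Along a subsequence, $w_{Z_i}\to w_N$ locally uniformly for a closed set $N$, where $w_\emptyset=0$. Then $w_{Z_i}^{q-1}\to w_N^{q-1}$ weakly in $L^{q/(q-1)}$. Hence
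\[
\V_0^{1-1/q}\ls\int w_N^{q-1}\phi\ls\V(N)^{1-1/q}\ls\V_0^{1-1/q}.
\]
So $\V(N)=\V_0$, and equality in H\"older's inequality shows that $w_N$ is a positive multiple of $\phi$. This is \eqref{eq:eigen}.

By Lemma \ref{lem:ray}, $N$ is a deformation retract of $M$. So some compact set $N'\subset N$ carries $\alpha$. Then $\V(N')\gs\V_0=\V(N)$, which forces $N'=N$. Thus $N$ is compact, and Theorem \ref{thm:general} shows that $M$ is a hyperbolic tube over $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
We have $(k-1)(n-k)\ls\frac{(n-1)^2}4$, with equality only for $k=\frac{n+1}2$. Apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
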